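# Entanglement Entropy and Branchial Distance in Two-Dimensional Discrete Spacetime: The Volume Law and a Quantitative Monotonicity Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

Two basic properties of the Sorkin–Johnston entanglement entropy on causal sets have so far rested on simulation: it scales with spacetime volume, and it increases with the branchial distance between histories of a causal multiway system. In this article, we prove quantitative forms of both for a massless scalar field in 1+1 dimensions. An exact factorization of the Pauli–Jordan matrix reduces the infinite-density limit to a calculation on a free group. We deduce that the entropy per element of any region converges almost surely, and that the limit is strictly positive for proper subregions. For nested diamonds with side ratio $q$, the volume law coefficient is $\frac12\log\left(\frac e\pi\log\frac1q\right)+o(1)$ as $q\to0$. We then show that, in the multiway system which grows an $N$-element sprinkling, all pairs of histories at macroscopic branchial distance $d$ have entropy $d\log\log(N/d)+O(d)$. Hence the monotonic relationship observed by Gorard and Dannemann-Freitag holds asymptotically for these systems, with an explicit law. Finally, we show that exact monotonicity fails and that the error term is of optimal order.

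## 1 Introduction

An entanglement entropy measures how much information about a pure state is unavailable to an observer with access to only part of it. In a continuous spacetime, this information is concentrated near the boundary of the accessible region, and counting it requires an ultraviolet cutoff. A discrete spacetime supplies its own cutoff, so the entropy of a region becomes a definite number, determined by a finite partial order. One may then ask which combinatorial features of the order this number reflects.

In causal set theory, the entropy is computed from the Sorkin–Johnston (SJ) vacuum [1] using Sorkin's covariant formula [2]. Sorkin and Yazdi [3] found numerically that, for nested diamonds in 1+1 dimensions, it grows linearly with the number of elements in the inner diamond. The fitted slopes were $0.32$ and $0.46$ for side ratios $1/2$ and $1/4$. The same behavior was later observed in de Sitter spacetime and in four dimensions [4, 5]. Subsequent work has concentrated on the spectral truncations which restore an area law [6, 7], and on the continuum-like part of the spectrum [8]. To the best of our knowledge, the volume law has not been proved, nor has its coefficient been derived in any regime.

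The Wolfram model offers a second measure of entanglement, namely the distance between two histories in a branchial graph [9]. Gorard and Dannemann-Freitag [10] related the limiting branchial metric to the entanglement monotone of Cocchiarella et al. [11]. They then reported, from samples of 10 and 50 evolutions, that branchial distance and SJ entropy are monotonically related. This leaves open the functional form of the relationship, its range of validity, and whether it is exact. We answer these questions for multiway systems which grow two-dimensional sprinklings.

In Section 2, we factorize the Pauli–Jordan matrix of an arbitrary two-dimensional order and derive deterministic entropy bounds. In Section 3, we compute its resolvent at infinite density and prove the volume law. In Section 4, we determine the asymptotics of the coefficient for small regions and their complements. In Section 5, we deduce the law relating entropy to branchial distance and show that it is sharp. Section 6 discusses what remains open.

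Several of our methods are borrowed. Local limits are due to Benjamini and Schramm [12]; see [13] for a related notion for permutations. The Cauchy law in Section 3 is what one expects from the asymptotic freeness of random permutations [14] and the free stability of the Cauchy distribution [15], although we derive it directly. The use of integrality to bound determinants follows Lück [16], and our factorization is akin to the Cohn–Lempel relation between nullities and cycle counts [17]. Standard matrix inequalities may be found in [18]. The opening of Section 2 is expository, while the entropy bounds and limit theorems are, as far as we know, new. No simulations are used.

## 2 Pauli–Jordan Operators and Entropy Bounds in Finite Causal Sets

Let $\mathcal C$ be a causal set with $N$ elements, and let $C_0(x,y)$ equal $1$ if $y\prec x$ and $0$ otherwise. The massless Pauli–Jordan matrix in 1+1 dimensions is $\Delta=K/2$, where $K=C_0-C_0^{\mathsf T}$. We write
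$$H=iK,\qquad R=|H|,\qquad \Theta=\operatorname{sgn}H,$$
so that the SJ Wightman function is $W=(R+H)/4$. For a matrix $X$, we denote by $X_A$ its principal submatrix on $A\subseteq\mathcal C$, by $X^+$ its pseudoinverse, and by $\sigma_j(X)$ its $j$-th largest singular value. If $X$ is Hermitian, $n_-(X)$ is its number of negative eigenvalues.

Recall that the untruncated entropy of $A$ is $S(A|\mathcal C)=\sum\lambda\log|\lambda|$, summed over the solutions of
$$W_Af=i\lambda\Delta_Af,\qquad \Delta_Af\neq0,$$
counted modulo $\ker R_A$. Since $-R\le H\le R$, the operator $\Gamma=R_A^{-1/2}H_AR_A^{-1/2}$ is a Hermitian contraction on $\operatorname{im}R_A$. It is purely imaginary, so its nonzero eigenvalues can be written as $\pm1/\nu_j$ with $\nu_1\ge\nu_2\ge\dots\ge1$. Then $\lambda=(1\pm\nu_j)/2$, and
$$S(A|\mathcal C)=\sum_jg(\nu_j),\qquad g(\nu)=\frac{\nu+1}2\log\frac{\nu+1}2-\frac{\nu-1}2\log\frac{\nu-1}2 .$$
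The difference $g(\nu)-\log\nu$ increases from $0$ to $\log\kappa$, where $\kappa=e/2$.

We shall use three descriptions of the $\nu_j$. Firstly, Sylvester's law of inertia gives
$$\#\{j:\nu_j<\tau\}=n_-(R_A-\tau H_A),\qquad\tau>0.\tag{1}$$

Secondly, $\Gamma$ is unitarily equivalent to the compression of $\Theta$ to the subspace $\mathcal L=R^{1/2}\mathbb C^A$ of $\operatorname{im}H$. Under this identification,
$$\langle\psi,(1-\Gamma^2)\psi\rangle=\operatorname{dist}(\Theta\psi,\mathcal L)^2,\qquad\psi\in\mathcal L.\tag{2}$$
The codimension of $\mathcal L$ in $\operatorname{im}H$ is at most $N-|A|$. Hence at most $m/2$ of the $\nu_j$ exceed $1$, where $m=\min(|A|,N-|A|)$.

Thirdly, let $\tilde R$ be the inverse of the compression of $R_A^+$ to $\operatorname{im}H_A$. This is a Schur complement of $R_A$, so $R_A-(\tilde R\oplus0)$ is positive semidefinite, of rank at most $\dim\ker H_A$. The $\pm\nu_j$ are the eigenvalues of $H_A^+\tilde R$, and $\nu_j\ge1$ implies $H_A\tilde R^{-1}H_A\le\tilde R$. Thus
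$$\prod_j\nu_j^2=\frac{\det\tilde R}{|\det'H_A|},\qquad \tilde R^{-1}\le H_A^+\tilde RH_A^+,\tag{3}$$
where $\det'$ is the product of the nonzero eigenvalues. Now $|\det'H_A|$ is the modulus of a nonzero coefficient of the characteristic polynomial of the integer matrix $K_A$, and so it is at least $1$. Using also $R(x,x)^2\le H^2(x,x)\le N$ and concavity, we obtain, for every finite causal set,
$$S(A|\mathcal C)\le\tfrac12\log\det(1+\kappa R_A)\le\tfrac12|A|\log(1+\kappa\sqrt N).\tag{4}$$

Suppose henceforth that $\mathcal C$ is a *two-dimensional order*. That is, its elements have null coordinates $(u,v)$, with no ties, and $x\prec y$ exactly when $u_x<u_y$ and $v_x<v_y$. Then
$$K(x,y)=\tfrac12\left[\operatorname{sgn}(u_x-u_y)+\operatorname{sgn}(v_x-v_y)\right].$$
Let $U$ be the signed permutation matrix sending each element to its successor in the $u$-ordering, and the last element to minus the first. Define $V$ likewise using $v$. Since $U^N=-1$, the matrix $\operatorname{sgn}(u_x-u_y)$ equals $U+\dots+U^{N-1}=(1+U)(1-U)^{-1}$. Therefore
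$$K=\frac12\left[\frac{1+U}{1-U}+\frac{1+V}{1-V}\right]=(1-U)^{-1}(1-UV)(1-V)^{-1}.\tag{5}$$

This identity controls both ends of the spectrum. A signed cycle of length $l$ has distinct eigenvalues of the form $\omega=e^{i\pi k/l}$ with $|k|\le l$, and $|1-\omega|\ge2|k|/l$. Hence an $N\times N$ signed permutation matrix has at most $\varepsilon N$ eigenvalues with $0<|1-\omega|\le\varepsilon$.

Applying this to $U$ and $V$ shows that each fraction in (5) has $\sigma_j\le2N/j$, and Ky Fan's inequality then bounds $\sigma_j(K)$. We may also apply it to $UV$, noting that $1-UV$ has the same rank as $K$ and that $\sigma_j(1-UV)\le4\sigma_j(K)$. The results are
$$\sigma_j(H)\le4N/j,\qquad\sigma_j(H^+)\le4N/j.\tag{6}$$
Every subset of $\mathcal C$ is again a two-dimensional order, so these bounds hold for $H_A$ and $H_A^+$. By interlacing, the first also holds for $R_A$ and $\tilde R$. The Weyl–Horn inequalities for the product $H_A^+\tilde R$ now give
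$$\sum_{j\le k}\log\nu_j\le\sum_{j\le2k}\log\frac{4N}j\le2k\log\frac{2eN}k,\qquad\text{and hence}\qquad\#\{j:\nu_j\ge\tau\}\le\frac{2eN}{\sqrt\tau}.\tag{7}$$
Taking $k\le m/2$ to be the number of $\nu_j$ exceeding $1$, and noting that $4e\sqrt\kappa<13$, we conclude that *every subset of every two-dimensional order satisfies*
$$S(A|\mathcal C)\le m\log(13N/m).\tag{8}$$

## 3 The Infinite-Density Limit and the Spacetime Volume Law

Let $\mu$ be a probability measure with a density on the unit square of the $(u,v)$-plane, and let $\mathcal C_N$ consist of the first $N$ of a sequence of independent samples from $\mu$. This is a Poisson sprinkling into a conformally flat region, conditioned on its cardinality. Fix a measurable set $E$ with $p=\mu(E)>0$. We shall prove the following **volume law**.

> *Almost surely, $S(\mathcal C_N\cap E\,|\,\mathcal C_N)/N$ converges to a finite deterministic limit $s_\mu(E)$. If the density of $\mu$ is positive on a connected open set and zero elsewhere, and $p<1$, then $s_\mu(E)>0$.*

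We first identify the local structure of $U$ and $V$. Regard them as generators of a free group $\mathbb F$, whose words act on the elements of $\mathcal C_N$ (ignoring signs). Write $\varnothing$ for the empty word. For a reduced word $w$, let $|w|$ be its length and $r(w)$ its number of maximal blocks of the form $U^k$ or $V^k$.

Attach a random point $\zeta_w$ to each vertex of the Cayley tree of $\mathbb F$, as follows. The point $\zeta_\varnothing$ has law $\mu$. Moving outwards, each $U$-line $\{U^kw\}_{k\in\mathbb Z}$ inherits the $u$-coordinate of the vertex at which it is first reached. Its other vertices receive independent $v$-coordinates with law $\mu(dv|u)$. The $V$-lines are treated symmetrically. If $\mathbb E_u$ and $\mathbb E_v$ denote the conditional expectations on $L^2(\mu)$, then
$$p_w:=\mathbb P(\zeta_\varnothing\in E,\ \zeta_w\in E)=\langle1_E,\cdots\mathbb E_u\mathbb E_v1_E\rangle,\tag{9}$$
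with $r(w)$ alternating factors (the last of which may be of either type).

We call a sequence of two-dimensional orders $\mathcal C$ with marked subsets $A$, and with $N=|\mathcal C|\to\infty$, *regular* for $(\mu,E)$ if two conditions hold:

1. Each word $w\ne\varnothing$ fixes only $o(N)$ elements of $\mathcal C$, and likewise for $A$ equipped with its own shifts.
2. For each $\ell$, the empirical distribution over $x\in\mathcal C$ of the pattern $(1_A(wx))_{|w|\le\ell}$ converges to the law of $(1_E(\zeta_w))_{|w|\le\ell}$.

Inserting, deleting or re-marking one element changes only $O_\ell(1)$ neighborhoods of radius $\ell$. Moreover, if two measures differ by $\varepsilon$ in total variation, their conditional laws differ by at most $2\varepsilon$ on average. The associated tree processes can then be coupled to agree up to radius $\ell$, except with probability $O_\ell(\varepsilon)$.

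This gives an *approximation principle*. Suppose that, for every $\varepsilon>0$, a sequence eventually differs in at most $\varepsilon N$ elements or marks from a sequence regular for $(\mu_\varepsilon,E_\varepsilon)$. If $\mu_\varepsilon\to\mu$ in total variation and $\mu(E_\varepsilon\triangle E)\to0$, then it is regular for $(\mu,E)$.

To see that sprinklings are almost surely regular, suppose first that the density and $1_E$ are constant on the cells of a finite grid. Given the cell of each point, the $u$-orderings within columns and the $v$-orderings within rows are independent and uniform. Exploring a neighborhood of a random element therefore reveals a bounded number of points, each asymptotically uniform in the relevant column or row. With probability tending to one they are distinct, and their cells follow the tree process. Thus the required frequencies converge in expectation.

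Each count changes by $O_\ell(1)$ when one sample changes, so McDiarmid's inequality [19] makes deviations of order $N$ exponentially unlikely. The convergence is therefore almost sure. The same argument applies to $A$, which is a sample from $\mu(\cdot|E)$. For general $(\mu,E)$, we approximate by step functions in $L^1$, couple the samples, and apply the approximation principle.

We now prove the volume law for every regular sequence. Put $\|X\|_2^2=N^{-1}\operatorname{tr}X^\dagger X$. By condition 1, distinct words in $U$ and $V$ are asymptotically orthonormal for this norm. Suppose that a sequence of matrices $X$, bounded in operator norm, can be approximated arbitrarily well in $\limsup\|\cdot\|_2$ by fixed linear combinations of words. Its coefficients then converge to a *symbol* $\hat X\in\ell^2(\mathbb F)$. Such sequences form a $*$-algebra, closed under bounded limits in $\limsup\|\cdot\|_2$. By condition 2, all normalized moments of $X_A$ converge to limits determined by $\hat X$ and $(\mu,E)$. In particular,
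$$N^{-1}\operatorname{tr}X_A\to p\,\hat X(\varnothing),\qquad N^{-1}\operatorname{tr}X_A^\dagger X_A\to\sum_wp_w|\hat X(w)|^2.\tag{10}$$

We claim that, for $t>0$, the resolvent $G_t=(t+K)^{-1}=(t-iH)^{-1}$ has a symbol. It vanishes on words containing an inverse generator, and on all other words it is
$$\hat G_t(w)=(-1)^{r(w)}\frac{t^{|w|-r(w)}}{(1+t)^{|w|+1}}.\tag{11}$$

To prove this, replace $U,V$ by $zU,zV$ in (5), obtaining
$$K_z=1+\sum_{k\ge1}z^k(U^k+V^k),\qquad|z|<1.$$
This matrix has nonnegative Hermitian part, so $(t+K_z)^{-1}$ is analytic in $z$, with norm at most $1/t$. For fixed $z$, its Taylor series therefore converges in norm, uniformly in $N$. A word of length $l$ with $r$ blocks occurs $\binom{l-r}{k-r}$ times in $(K_z-1)^k$, and so its coefficient is
$$z^l\sum_k\binom{l-r}{k-r}\frac{(-1)^k}{(1+t)^{k+1}}=z^l(-1)^r\frac{t^{l-r}}{(1+t)^{l+1}}.$$
Separating out the eigenvalues of $U$ and $V$ within $\varepsilon$ of $1$ expresses $K-K_z$ as a matrix of rank at most $2\varepsilon N$ plus a matrix of norm $O((1-z)/\varepsilon^2)$. The resolvent identity then gives $\|G_t-(t+K_z)^{-1}\|_2\to0$ as $z\uparrow1$, uniformly in $N$, which proves (11).

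In particular, $N^{-1}\operatorname{tr}G_t\to1/(1+t)$ for all $t>0$. This identifies the limiting eigenvalue distribution of $H$ as the Cauchy law
$$d\gamma(\xi)=\frac{d\xi}{\pi(1+\xi^2)}.$$
The same holds for $H_A$, so $\dim\ker H_A=o(N)$. By the Stone–Weierstrass theorem, and since $\gamma$ has no atoms, every bounded piecewise continuous function of $H$ has a symbol.

Now fix $\tau\ge0$. Truncating $R-\tau H$ to the spectral subspace $|H|\le a$ is a change of rank at most $4N/a$, by (6). The truncated matrix has a symbol, so its restriction to $A$ has a limiting eigenvalue distribution. Letting $a\to\infty$, we find that $N^{-1}$ times the eigenvalue counting measure of $R_A-\tau H_A$ converges weakly to a measure $\rho_\tau$ of mass $p$.

Put $F(\tau)=\rho_\tau((-\infty,0))$. For $0<\tau<\tau'$, we claim that
$$F(\tau)\le\liminf\frac{n_-(R_A-\tau H_A)}N\le\limsup\frac{n_-(R_A-\tau H_A)}N\le F(\tau').$$
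The first inequality follows from weak convergence. For the last, the Cauchy law gives $R\ge\delta$ on a subspace of codimension at most $\delta N$. On the intersection of this subspace with the negative eigenspace of $R_A-\tau H_A$, we have $R_A-\tau'H_A\le-(\tau'/\tau-1)\delta$. The $\limsup$ is therefore at most $F(\tau')+\delta$, for every $\delta>0$.

Thus $F$ is nondecreasing, and the normalized counts (1) converge at its continuity points. There are $pN/2+o(N)$ values $\nu_j$ in total, and (7) provides a dominating function. Hence
$$\frac{S(A|\mathcal C)}N=\int_1^\infty g'(\tau)\frac{\#\{j:\nu_j\ge\tau\}}N\,d\tau\ \longrightarrow\ s_\mu(E):=\int_1^\infty g'(\tau)\left(\frac p2-F(\tau)\right)d\tau.\tag{12}$$
If one instead compresses $W_A$ to $\operatorname{im}\Delta_A$ before solving the eigenvalue problem, then $\tilde R$ changes by rank $o(N)$ and (7) still holds. The limit is therefore the same under either convention.

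It remains to prove positivity. Let $P$ project onto $\mathbb C^A$, and let $Q=1-P$. Since $\Theta=(\pi i)^{-1}\int_0^\infty(G_t-G_t^\dagger)\,dt$, formula (11) gives $|\hat\Theta(U)|=|\hat\Theta(V)|=1/\pi$. Hence
$$\lim\|Q\Theta P\|_2^2=\sum_w(p-p_w)|\hat\Theta(w)|^2\ge\frac{p_\partial}{\pi^2},\qquad p_\partial=2p-p_U-p_V.$$
If $p_\partial=0$, then $1_E$ is almost everywhere a function of $u$ alone and also of $v$ alone. Under our hypothesis it is then locally constant, and hence constant, contradicting $0<p<1$.

Put $\eta=p_\partial/20>0$ and $\delta=\eta/4$. Since $Q\Theta P$ is a contraction, for large $N$ we have $\|Q\Theta f\|^2\ge\eta\|f\|^2$ on a subspace of $\mathbb C^A$ of dimension at least $\eta N$. Require also that $f$ lie in the spectral subspace $R\le1/\delta$, and that $y=Q\Theta f$ lie in the spectral subspace $R\ge\delta$. By the Cauchy law, these are at most $2\delta N$ linear conditions. For such $f$, and any $f'\in\mathbb C^A$,
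$$\|y\|^2=\langle y,\Theta f-f'\rangle\le\delta^{-1/2}\|y\|\,\|R^{1/2}(\Theta f-f')\|.$$
Thus $\psi=R^{1/2}f$ is nonzero whenever $f$ is, and $\operatorname{dist}(\Theta\psi,\mathcal L)^2\ge\delta^2\eta\|\psi\|^2$. By (2), at least $\eta N/2$ eigenvalues of $1-\Gamma^2$ are at least $\eta^3/16$, and only $o(N)$ of these come from $\ker\Gamma$. Hence $\eta N/4-o(N)$ values $\nu_j$ satisfy $\log\nu_j\ge\eta^3/32$, and $s_\mu(E)\ge\eta^4/128$. This completes the proof.

## 4 The Volume Law Coefficient for Small Regions and Their Complements

Let $\Omega$ be a past-closed subset of the unit square containing the lower half $\{u+v<1\}$, for instance the whole square. Let $\mu$ be uniform on $\Omega$, and let $E\subset\Omega$ be measurable with $\mu(E)=p$. We shall prove the following **small-region asymptotics**.

> *As $p\to0$, uniformly in $\Omega$ and $E$,*
> $$s_\mu(E)=\frac p2\left(\log\log\frac1p+O(1)\right),\qquad s_\mu(\Omega\setminus E)=\frac p2\left(\log\log\frac1p+O(1)\right).\tag{13}$$
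> *If $\Omega$ is the whole square, and $E$ is a union of any number of diamonds $I_i\times J_i$ of side $q$, with the $I_i$ disjoint and the $J_i$ disjoint, then as $q\to0$,*
> $$s_\mu(E)=\frac p2\left(\log\left(\frac e\pi\log\frac1q\right)+o(1)\right).\tag{14}$$

Write $B=\mathcal C_N\cap E$, $n=|B|$ and $\Lambda=\log(1/p)$. Throughout this section the limit $N\to\infty$ is taken first. Unless $N$ appears in them, the symbols $O$ and $o$ refer to the subsequent limit $p\to0$ (or $q\to0$), with absolute constants.

We begin with a decorrelation estimate:
$$p_w\le3p^{5/4}\qquad\text{whenever }r(w)\ge2.\tag{15}$$
Let $\alpha(u)\ge1-u$ and $\beta(v)\ge1-v$ be the lengths of the sections of $\Omega$. Put $b=\mathbb E_v1_E$ and
$$\chi(u)=\mathbb E_ub=\frac1{\alpha(u)}\int_0^{\alpha(u)}b\,dv .$$
Splitting at $v=1-\sqrt p$ gives $\int_0^1b\,dv\le2\sqrt p$, so $\chi\le4\sqrt p$ for $u\le1/2$. For $u>1/2$, every $v<\alpha(u)$ has $\beta(v)\ge1/2$, so $\chi\alpha\le2p$. Consequently $\chi\le4\sqrt p$ for all $u\le1-\sqrt p$, while the remaining values of $u$ contribute at most $4p^{3/2}$ to $\int\chi\,d\mu=p$. Since $\chi\le1$, it follows that $\|\chi\|_{L^2(\mu)}^2\le8p^{3/2}$. The Cauchy–Schwarz inequality in (9), together with the symmetry between $u$ and $v$, gives (15).

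Define $\|X\|_B^2=\lim n^{-1}\operatorname{tr}X_B^\dagger X_B$. By (10), $\|X\|_B\le\|\hat X\|_{\ell^2}$. By (15), this improves by a factor $2p^{1/8}$ if $\hat X$ is supported on words with $r\ge2$. For Hermitian $X$, the limiting fraction of eigenvalues of $X_B$ exceeding $\varepsilon$ in modulus is at most $\|X\|_B^2/\varepsilon^2$.

Summing (11) over words with $r\ge2$ gives
$$\sum_{r(w)\ge2}|\hat G_t(w)|^2=\frac1{t(1+2t)(1+t)^2}.\tag{16}$$
Now consider the approximation
$$R_T=\frac2\pi\int_0^T\frac{H^2}{t^2+H^2}\,dt,\qquad 0\le R-R_T\le H^2/T.$$
Its integrand is $1-t\operatorname{Re}G_t$, where $\operatorname{Re}$ denotes the Hermitian part. Collecting the words with $r\le1$, we obtain
$$R_T=\phi_T(U)+\phi_T(V)+Z_T,\qquad\phi_T(\omega)=\frac1\pi\int_0^T\sum_{k\in\mathbb Z}\left(\frac t{1+t}\right)^{|k|}\omega^k\,\frac{dt}{1+t}.\tag{17}$$
The symbol of $Z_T$ is supported on $r\ge2$, and by (16) it has norm at most $\pi^{-1}\log(1+T)$. The function $\phi_T$ has mean $\pi^{-1}\log(1+T)$ on the unit circle. The sum in (17) is the Poisson kernel
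$$\frac{1+2t}{1+t(1+t)|1-\omega|^2}\le\frac{2(1+t)}{1+t^2|1-\omega|^2},$$
so $0\le\phi_T(\omega)\le1/|1-\omega|$.

For upper bounds, we combine (4) with the subadditivity of $\log\det(1+X)$ on positive semidefinite matrices. Take $T=p^{-4}$. By (6),
$$\log\det\left(1+\kappa(R-R_T)_B\right)\le\sum_j\log\left(1+\frac{16\kappa N^2}{j^2T}\right)=O(N/\sqrt T)=o(n).\tag{18}$$
The mean eigenvalue of $(R_T)_B$ is $O(\Lambda)$, by (10). Concavity of the logarithm therefore gives the upper bound on $s_\mu(E)$ in (13).

For lower bounds, suppose that $R_B\ge a$ on a subspace of codimension at most $\varepsilon n$. Then $n_-(R_B-\tau H_B)$ is at most $\varepsilon n$ plus the number of eigenvalues of $H_B$ exceeding $a/\tau$. Using (12), the Cauchy law for $H_B$, and $\int_0^\infty\log\xi\,d\gamma=0$, we obtain
$$\frac{s_\mu(E)}p\ge\int_{\tan\pi\varepsilon}^ag(a/\xi)\,d\gamma(\xi)=\frac12\log(\kappa a)+o(1)\qquad\text{if }a\to\infty\text{ and }\varepsilon\log a\to0.\tag{19}$$

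Take $T=p^{-1/20}$ and $\ell=p^{-1/10}$. Discarding the terms with $|k|>\ell$ changes $\phi_T$ uniformly by $o(1)$. Call an element of $B$ *$U$-isolated* if no other element of $B$ lies within $\ell$ steps along its $U$-line, and define $V$-isolation similarly. By (15), the fraction of $B$ which is isolated in neither sense is at most $12\ell^2p^{1/4}=O(p^{1/20})$.

The $U$-isolated elements form $1\times1$ blocks of the truncated matrix $\phi_T(U)_B$, whose complementary block is bounded below by $-o(1)$. The same holds for $V$. Also, $\|Z_T\|_B^2=O(p^{1/4}\Lambda^2)$. Since $R\ge R_T$, we may apply (19) with $a=\Lambda/(20\pi)-2$ and $\varepsilon=O(p^{1/20})$. This proves the first part of (13).

Next consider the diamonds in (14), for which $q^2\le p\le q$. By (9), $p_w=pq$ when $r(w)=1$, and $p_w=p^2$ when $r(w)\ge2$. Take $T=1/q$. The nonconstant Fourier coefficients of $\phi_T$ have $\ell^2$ norm at most $\pi^{-1}\int_0^T\sqrt t\,(1+t)^{-1}dt=O(\sqrt T)$. Therefore
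$$\|R_T-a_0\|_B=O(1),\qquad a_0=\frac2\pi\log(1+1/q).$$
Applying (19) with $a=a_0-\sqrt{a_0}$ and $\varepsilon=O(1/a_0)$ gives the lower bound in (14).

For the upper bound, return to $T=p^{-4}$. Put $\theta=q/\log^2(1/q)$, and write $\phi_T=\phi'+\phi''$, where $\phi''$ is the part supported on $|1-\omega|\le\theta$. Then
$$R_B\le\left(\phi'(U)+\phi'(V)\right)_B+\phi''(U)_B+\phi''(V)_B+|(Z_T)_B|+(R-R_T)_B.$$
We bound the contribution of each term to $\log\det(1+\kappa R_B)$. The first has mean eigenvalue at most $\frac2\pi\log(1/\theta)+O(1)$, and so contributes at most $n\log\left(\frac e\pi\log\frac1q\right)+o(n)$. The last two contribute $o(n)$, by (18) and because $\|Z_T\|_B=O(\sqrt p\,\Lambda)$.

To bound the contribution of $\phi''(U)_B$, enlarge $B$ to the set of all elements with $u\in\bigcup I_i$, which has asymptotically $n/q$ members. The projection onto this set commutes with $U$ up to a rank independent of $N$. Hence the compression of $\phi''(U)$ has the limiting eigenvalue distribution of the function $\phi''$ on the circle. Its contribution is therefore $O\left((n/q)\,\theta\log(1/\theta)\right)=o(n)$. The same holds for $V$, which proves (14).

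Finally, consider the complement $A=\mathcal C_N\setminus B$, and let $\rho_0$ be the limiting spectral measure of $R_A$. At most $n/2$ of the $\nu_j$ exceed $1$, so $S(A|\mathcal C_N)=\sum\log\nu_j+O(n)$. By (3) and (6), $\sigma_j(\tilde R^{-1})\le(12N/j)^3$. Together with (6), this makes the logarithm uniformly integrable for the nonzero spectra of $\tilde R$ and $|H_A|$.

It follows that $\log|\det'H_A|=o(N)$, by the Cauchy law. Since $\tilde R\oplus0$ differs from $R_A$ by rank $o(N)$, equation (3) gives
$$2s_\mu(\Omega\setminus E)=\int\log\xi\,d\rho_0+O(p)=\inf_{\delta>0}\int\log(\xi+\delta)\,d\rho_0+O(p).$$
Put $Y_\delta=\left((R+\delta)^{-1}\right)_B$. Jacobi's identity $\det(R_A+\delta)=\det(R+\delta)\det Y_\delta$ yields
$$\int\log(\xi+\delta)\,d\rho_0=\int\log(|\xi|+\delta)\,d\gamma+\lim_{N\to\infty}N^{-1}\log\det Y_\delta.$$
The first term on the right is nonnegative, and is $O(\delta\log(1/\delta))$ for small $\delta$. For $\delta=p^2$, the mean eigenvalue of $Y_\delta$ is $\int(|\xi|+\delta)^{-1}d\gamma=O(\Lambda)$, which gives the required upper bound. It thus suffices to show that $\log\det Y_\delta\ge n(\log\Lambda-O(1))$, uniformly for $\delta\le p^{1/8}$.

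The inequality $\xi^2+t^2\ge(|\xi|+t)^2/2$ implies
$$(R+\delta)^{-1}\ge\frac12\int_{p^{1/8}}^{p^{1/16}}\operatorname{Re}G_t\,\frac{dt}t.$$
For $t$ in this range, (11), (15) and (16) give
$$\left\|2\operatorname{Re}G_t-(2-U-U^{-1}-V-V^{-1})\right\|_B=O(t+p^{1/8}t^{-1/2})=O(p^{1/16}).$$
Regard the off-diagonal entries of $(2-U-U^{-1}-V-V^{-1})_B$ as edges. Delete the two edges joining last elements to first elements, if present. Delete also all edges at elements having both a $U$-neighbor and a $V$-neighbor in $B$; by (15), there are $O(p^{1/4})n$ of these. What remains is a direct sum $D$ of tridiagonal matrices, with diagonal entries $2$ and adjacent entries $-1$. We conclude that
$$Y_\delta\ge\frac\Lambda{64}(D+Z),\qquad n^{-1}\operatorname{tr}Z^2=O(p^{1/8}),$$
for a Hermitian matrix $Z$.

A block of $D$ of size $k$ has determinant $k+1$ and eigenvalues $4\sin^2\frac{\pi j}{2(k+1)}$, for $1\le j\le k$. Hence $\det D\ge1$ and $D\le4$, and the $j$-th smallest eigenvalue of $D$ satisfies $\lambda_j(D)\ge(j/n)^2$.

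Put $\varepsilon=p^{1/32}$. The matrix $Z$ has $k_0=O(\varepsilon^2)n$ eigenvalues below $-\varepsilon$, so Weyl's inequality gives
$$\lambda_{j+k_0}(D+Z)\ge\lambda_j(D)-\varepsilon\ge\tfrac12\lambda_j(D)\qquad\text{for }j\ge\sqrt{2\varepsilon}\,n.$$
Thus, after omitting the $k_1=O(\sqrt\varepsilon)n$ smallest eigenvalues of $Y_\delta$, the product of the others is at least $(\Lambda/128)^{n-k_1}4^{-k_1}$. By (6) and interlacing, $\lambda_j(Y_\delta)\ge j/(5N)$. The omitted eigenvalues therefore contribute at least $-k_1\log(5eN/k_1)=-o(n)$ to the logarithm of the determinant. Hence $\log\det Y_\delta\ge n(\log\Lambda-O(1))$, as required.

## 5 The Wolfram Model/Causal Multiway Case

Any finite causal set $\mathcal C$ can be grown by hypergraph rewriting. Assign one rule to each element, which consumes a private initial hyperedge and the hyperedges labeling its incoming links, and creates those labeling its outgoing links. The possible causal histories are then exactly the past-closed subsets $h\subseteq\mathcal C$, with events retaining their labels.

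Recall that two histories of equal cardinality are adjacent in the causal branchial graph if they have a common immediate ancestor [9, 10]. Their branchial distance is therefore
$$d(h,h')=|h\setminus h'|.$$
Indeed, each branchial edge exchanges just one event, which gives the lower bound. Conversely, an element $x$ maximal in $h\setminus h'$ is maximal in $h$, while an element $y$ minimal in $h'\setminus h$ has its past in $h\cap h'$. Exchanging $x$ for $y$ is thus a branchial step towards $h'$.

The description in [10] does not specify which subsystem defines the entropy between two histories. We therefore treat three natural choices:
$$S_1=S(h\triangle h'\,|\,\mathcal C),\qquad S_2=S(\mathcal C\setminus(h\triangle h')\,|\,\mathcal C),\qquad S_3=S(h\,|\,h\cup h')+S(h'\,|\,h\cup h').$$
The first is the entropy of the events on which the histories disagree, and the second results from tracing those events out. The third uses the SJ vacuum of the causal set obtained by gluing the two histories together.

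By (4), $S_1\le d\log(1+\kappa\sqrt N)$ for every causal set. By (8), all three entropies are at most $2d\log(13N/d)$ for every two-dimensional order. For sprinklings, we can now prove our main result, the **branchial entropy law**.

> *Let $\mathcal C_N$ be a uniform sprinkling of a causal diamond. There is an absolute constant $c$ for which the following holds almost surely. For every $\varepsilon>0$ and all sufficiently large $N$, every pair of histories of equal cardinality at branchial distance $d\ge\varepsilon N$ satisfies*
> $$\left|S_i-d\log\log\frac Nd\right|\le c\,d.\tag{20}$$
> *This holds without further conditions for $i=1,2$. For $i=3$, it holds whenever both histories contain all events in the lower half of the diamond.*

Note that the histories may be chosen with full knowledge of the sprinkling. To prove (20), work on the event of probability one on which the number of points in every dyadic cell obeys the law of large numbers, and the sprinkling is regular for every nested pair of nonempty finite unions of dyadic cells. Only countably many conditions are involved. Suppose that (20) fails for a sequence of pairs $(h,h')$ with $N\to\infty$ and $d\ge\varepsilon N$.

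Each history is the intersection of $\mathcal C_N$ with a past-closed region, which for $i=3$ may be taken to contain the lower half of the diamond. The boundary of such a region meets only $O(2^j)$ dyadic cells of side $2^{-j}$. By a diagonal argument, we may pass to a subsequence along which, for each $j$, the union $\mathcal D_j$ of the cells inside the region for $h$ is eventually constant. Define $\mathcal D_j'$ likewise for $h'$, and let $\mathcal D=\bigcup_j\mathcal D_j$ and $\mathcal D'=\bigcup_j\mathcal D_j'$.

The two histories eventually differ from $\mathcal C_N\cap\mathcal D_j$ and $\mathcal C_N\cap\mathcal D_j'$ in $O(2^{-j})N$ elements. By the approximation principle, the marked orders defining $S_1$, $S_2$ and $S_3$ are all regular. Their entropies are thus given by (12), up to $o(N)$.

For $S_1$ and $S_2$, apply (13) to the whole square with $E=\mathcal D\triangle\mathcal D'$, so that $p=\lim2d/N$. For the first term of $S_3$, apply it with $\Omega=\mathcal D\cup\mathcal D'$ and $E=\mathcal D'\setminus\mathcal D$. Here $p=\lim d/|h\cup h'|$ and $N/2-o(N)\le|h\cup h'|\le N$. The second term is symmetric.

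In each case, $S_i=d(\log\log(N/d)+O(1))$, provided that $\lim d/N$ is below a suitable absolute constant. Above that constant, both $S_i$ and $d\log\log(N/d)$ are $O(d)$, by (8) and $d\le N/2$. Choosing $c$ larger than these absolute constants gives a contradiction, which completes the proof.

The function $d(\log\log(N/d)-c)$ is increasing in $d$ when $d/N$ is small, and $c$ is negligible in comparison with $\log\log(N/d)$ as $d/N\to0$. We therefore obtain **asymptotic monotonicity**.

> *For every $\theta>0$, there is an $\eta>0$ with the following property. Almost surely, for every $\varepsilon>0$ and all sufficiently large $N$, any two pairs of histories covered by (20), with distances satisfying*
> $$\varepsilon N\le d,\qquad(1+\theta)d\le\tilde d\le\eta N,$$
> *have entropies satisfying $S_i<\tilde S_i$.*

Some separation between the two distances is necessary. For an even integer $M$, divide the square into an $M\times M$ grid. The cells strictly below the antidiagonal, together with any $M/2$ of the antidiagonal cells, form a past-closed region of area $1/2$. For a large integer $k$, we construct two pairs of histories from such regions:

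- For the first pair, take $M=2k^2$ and complementary selections of antidiagonal cells. The histories disagree on $2k^2$ diamonds of side $1/(2k^2)$.
- For the second pair, take $M=2k$ and selections differing by a single exchange. The histories disagree on two diamonds of side $1/(2k)$.

Both regions of disagreement have area $1/(2k^2)$. By adding or removing $o(N)$ events, we can place all four histories on the same branchial graph. By moving $o(N)$ steps along shortest branchial paths, we can then arrange either $d=\tilde d$ or $d<\tilde d$, as we wish. These changes preserve regularity, so (14) gives, almost surely,
$$\lim_{N\to\infty}\frac{S_1-\tilde S_1}d=\log\frac{\log(2k^2)}{\log(2k)}+o(1)=\log2+o(1)\qquad(k\to\infty).$$
Thus *a strictly closer pair of histories can have an entropy $S_1$ which is larger by an amount proportional to $d$*. The case $d=\tilde d$ shows that no function of $d$ and $N$ approximates $S_1$ to within $o(d)$. The error term in (20) is therefore of optimal order.

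## 6 Concluding Remarks

For two-dimensional sprinklings, branchial distance determines the SJ entropy to leading order as $d/N\to0$, and the shape of the region of disagreement enters at the next order. This gives a precise form, and a precise limitation, to the correspondence proposed in [10].

Equations (12) and (14) also establish the volume law of [3], and show that its coefficient is not universal. For a single inner diamond, the entropy per inner element diverges like $\frac12\log\log(1/q)$ as $q\to0$. This trend agrees with the increase of the fitted slope from $0.32$ to $0.46$, although the ratios $1/2$ and $1/4$ are too large for (14) to be numerically accurate. We have not evaluated (12) in closed form at fixed $q$.

Our results concern the untruncated entropy of a massless field, and all but (4) rely on the two-dimensional factorization (5). The rewriting systems of Section 5 grow a prescribed sprinkling, and are not the fixed-signature rules sampled in [10]. We therefore neither confirm nor contradict those particular data. It remains open to extend (20) to such rules, to distances $d=o(N)$, and to massive fields or higher dimensions.
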